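\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\D}{\mathcal D}
\newcommand{\Cj}{\mathcal C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ \textit{#1}}

\title{An elementary proof of the Bergelson--Zelada theorem\\ on sets of large returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ be non-constant. Bergelson and Zelada proved that the sets
\[
\{n\in\Z^d\mid \mu(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_\ell^{-p_\ell(n)}A)>\mu(A)^{\ell+1}-\epsilon\},
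\]
where $T_1,\dots,T_\ell$ commute and preserve $\mu$, are all translates of almost IP$_0^*$ sets exactly when the polynomials are linearly independent and jointly intersective. Their proof quotes a deep theorem of Frantzikinakis and Kuca on characteristic factors. We give a short proof of the full result, including its VIP version, in which the characteristic factor theorem is proved as well. No concatenation theorem is needed, and seminorm smoothing and degree lowering merge into one Cauchy--Schwarz argument. Beyond basic measure theory we use only the mean ergodic theorem, the spectral theory of one unitary operator, Weyl's equidistribution theorem and the finite unions theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Earlier results on large returns}

The model for the results considered here is a classical sharpening of Poincar\'e's recurrence theorem.

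\begin{thm}[Khintchine \cite{Kh}]
If $T$ is an invertible measure preserving transformation of a probability space $(X,\mathcal A,\mu)$, $A\in\mathcal A$ and $\epsilon>0$, then the integers $n$ with $\mu(A\cap T^{-n}A)>\mu(A)^2-\epsilon$ form a set with bounded gaps.
\end{thm}

Given commuting invertible $\mu$-preserving transformations $T_1,\dots,T_\ell$ and polynomials $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$, the corresponding \emph{set of large returns} is
\begin{equation}\label{eq:R}
R_\epsilon(A)=\{n\in\Z^d\mid \mu(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_\ell^{-p_\ell(n)}A)>\mu(A)^{\ell+1}-\epsilon\}.
\end{equation}
For linearly independent polynomials in one variable without constant term, this set has bounded gaps. This was shown by Frantzikinakis and Kra \cite{FKr} when $T_1=\dots=T_\ell$, by Chu, Frantzikinakis and Host \cite{CFH} for commuting transformations and monomials, and by Frantzikinakis and Kuca \cite{FKu} in general. For one ergodic transformation, Bergelson and Leibman \cite{BL1} obtained a stronger form of largeness, recalled below. On the other hand, Bergelson, Host and Kra \cite{BHK} showed that $R_\epsilon(A)$ can equal $\{0\}$ for the pair $n,2n$. Bergelson and Zelada \cite{BZ} then determined all families for which $R_\epsilon(A)$ is always large.

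\subsection{Notions of largeness and the main result}

Write $[r]=\{1,\dots,r\}$. The upper Banach density $d^*(E)$ of $E\subseteq\Z^d$ is the upper limit of the relative density of $E$ in boxes all of whose sides tend to infinity. The set $E$ is IP$_0^*$ if there is an $r$ such that any $r$ distinct elements of $\Z^d$ have a non-empty subsum in $E$.

For a map $\varphi$ from the subsets of $[r]$ to $\Z^d$, put $\Delta_\beta\varphi(\alpha)=\varphi(\alpha\cup\beta)-\varphi(\alpha)$, where $\alpha\cap\beta=\emptyset$. The map has \emph{degree at most $k$} if $\Delta_{\beta_0}\cdots\Delta_{\beta_k}\varphi=0$ for all pairwise disjoint $\beta_0,\dots,\beta_k$. The set $E$ is VIP$_0^*$ if for each $k$ there is an $r$ such that every $\varphi$ of degree at most $k$ with $\varphi(\emptyset)=0$ sends some non-empty subset of $[r]$ into $E$.

A set is A-IP$_0^*$ (respectively A-VIP$_0^*$) if its union with some set of upper Banach density zero is IP$_0^*$ (respectively VIP$_0^*$). Finally, $p_1,\dots,p_\ell$ are \emph{jointly intersective} if they have a common zero modulo every $M\in\N$.

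\begin{thm}[Theorem 1.16 and Remark 1.17 in \cite{BZ}]\label{thm:main}
For non-constant $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$, the conditions below are equivalent. Each assertion about $R_\epsilon(A)$ is made for all probability spaces, all commuting invertible measure preserving $T_1,\dots,T_\ell$, all measurable $A$ and all $\epsilon>0$.
\begin{enumerate}
\item[\rm(i)] The $p_j$ are linearly independent over $\Q$ and jointly intersective.
\item[\rm(ii)] $R_\epsilon(A)-u$ is {\rm A-IP$_0^*$} for some $u\in\Z^d$, and $u=0$ works if all $p_j(0)=0$.
\item[\rm(ii$'$)] $R_\epsilon(A)-u$ is {\rm A-VIP$_0^*$} for some $u\in\Z^d$, and $u=0$ works if all $p_j(0)=0$.
\item[\rm(iii)] None of the $p_j$ vanishes identically on $R_\epsilon(A)$.
\end{enumerate}
When $d=1$, they are also equivalent to:
\begin{enumerate}
\item[\rm(iv)] $R_\epsilon(A)$ has more than $\max_j\deg p_j$ elements.
\end{enumerate}
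\end{thm}

Most of the difficulty lies in the next statement, which \cite{BZ} takes from \cite{FKu}. (The case of several variables is indicated in \cite[Section 2.7]{FKu}.) A \emph{mean} $\M$ is a positive, normalized, translation invariant linear functional on $\ell^\infty(\Z^d)$.

\begin{thm}[Cf.\ Theorem 2.10 in \cite{FKu}]\label{thm:FK}
Let $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ be such that $1,p_1,\dots,p_\ell$ are linearly independent. Let $T_1,\dots,T_\ell$ be commuting invertible measure preserving transformations of a standard probability space, and let $f_0,\dots,f_\ell\in L^\infty(\mu)$. Suppose that for some $j\ge1$ the function $f_j$ is orthogonal to all functions fixed by a positive power of $T_j$. Then, for every mean $\M$,
\[
\M_n\int f_0\cdot T_1^{p_1(n)}f_1\cdots T_\ell^{p_\ell(n)}f_\ell\dd\mu=0 .
\]
\end{thm}

We prove both theorems in full.

\subsection{The method and its sources}

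The argument of \cite{FKu}, which also yields results not considered here, has three stages. It starts from the box seminorm bounds of \cite{DFKS}, which combine PET induction with the concatenation theorem of Tao and Ziegler \cite{TZ}. Seminorm smoothing then turns these into bounds by Host--Kra seminorms. Finally, degree lowering reaches the rational Kronecker factor. A separate functional analytic argument converts qualitative bounds into quantitative ones along the way. The recent variants in \cite{KKS} and, over finite fields, in \cite{HS} also start from concatenated bounds.

Two changes make the present proof short.
\begin{enumerate}
\item \emph{The directions produced by PET need not be identified.} In each non-linear van der Corput step we simply fix the shift. We record only that the resulting directions $v$ lie in a given space $W$ and avoid a given hyperplane. If $f$ is invariant under such a $v$, the direction of the iterate acting on $f$ can be moved into the hyperplane without changing the average. Finitely many such moves lower $\dim W$. This replaces concatenation.
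\item \emph{The induction hypothesis is applied to a dual function on Host's box system.} Smoothing and degree lowering then become two cases of one claim (Step 3 in Section \ref{sec:FK}). No quantitative form of the hypothesis and no analysis of families of eigenvalues is needed, and seminorm control is never passed from one function to another.
\end{enumerate}

Several ingredients are borrowed. PET induction is due to Bergelson \cite{B}, and our nice tuples are modelled on \cite{CFH}. Box systems and their seminorms are due to Host \cite{H}. Degree lowering comes from Peluse \cite{P} and Peluse--Prendiville \cite{PP}, and was brought to ergodic theory by Frantzikinakis \cite{F}. Lemma \ref{lem:box}(b) is a form of the dual--difference interchange of \cite{PP}, and its use is close to the ``stashing'' of \cite{Ma,KKL}. Induction on the number of functions that are not eigenfunctions, and the use of an invariance to change an iterate, both come from \cite{FKu}. The closest earlier induction is that of He and Shao \cite{HS}, whose complexity also involves the dimension of the span of the directions.

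The deduction of Theorem \ref{thm:main} from Theorem \ref{thm:FK} follows the outline of \cite{BZ}, with two shortcuts. A direct colouring argument replaces the recurrence theorem for nilsystems of \cite{BL2}. In the counterexample, a spherical shell in a torus replaces Behrend's digit construction.

Section \ref{sec:back} collects the background and Section \ref{sec:PET} contains the PET estimate. Theorem \ref{thm:FK} is proved in Section \ref{sec:FK}, the implication (i)$\implies$(ii$'$) in Section \ref{sec:forward}, and the remaining implications in Section \ref{sec:end}.

\section{Background on ergodic theory}\label{sec:back}

\subsection{Systems, eigenfunctions and aperiodic functions}

A \emph{system} is a measure preserving action $(T^a)_{a\in\Z^\ell}$ on a standard probability space $(X,\mu)$. Functions are complex valued, measurable and bounded. We write $T^af=f\circ T^a$, $\langle f,g\rangle=\int f\bar g\dd\mu$, $e(t)=e^{2\pi it}$, and $\E_{h\le H}$ for the average over $h\in[H]$.

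Let $I_a$ be the conditional expectation onto the $T^a$-invariant functions. By the mean ergodic theorem, $I_af=\lim_H\E_{h\le H}T^{ha}f$ in $L^2$. As $r\to\infty$, the projections $I_{r!a}$ increase to a conditional expectation $\Pi_a$. It commutes with the action and with multiplication by $T^a$-invariant functions, and $\Pi_{Ma}=\Pi_a$ for $M\in\N$. We call $f$ \emph{$a$-aperiodic} if $\Pi_af=0$, that is, if $I_{ra}f=0$ for all $r\in\N$.

We call $f$ an \emph{$a$-eigenfunction} if $T^af=e(\phi)f$ for some $T^a$-invariant $\phi:X\to\T=\R/\Z$. In this case $T^{ma}f=e(m\phi)f$ and $I_{ra}f=f\,1_{\{r\phi=0\}}$. So if $f$ is also $a$-aperiodic, then $\phi$ is irrational almost everywhere on $\{f\ne0\}$.

Weyl's theorem \cite{W} is used in its standard uniform form. Suppose that $1,p_1,\dots,p_\ell$ are linearly independent and $\theta_1,\dots,\theta_\ell\in\R$ are not all rational. Then $\sum_j\theta_jp_j$ has an irrational non-constant coefficient, and so
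\begin{equation}\label{eq:weyl}
\lim_{H\to\infty}\ \sup_{n\in\Z^d}\Big|\E_{h\in[H]^d}\,e\Big(\sum_j\theta_jp_j(n+h)\Big)\Big|=0 .
\end{equation}

\subsection{Box seminorms and dual functions}

For $v\in\Z^\ell$, let $X_v$ be the system $X\times X$ with the diagonal action and the relative product measure $\mu_v$, which is given by
\begin{equation}\label{eq:rel}
\int f\otimes\bar g\dd\mu_v=\langle I_vf,I_vg\rangle=\lim_H\E_{h\le H}\langle f,T^{hv}g\rangle .
\end{equation}
Put $f^v=f\otimes\bar f$. For a list $V=(v_1,\dots,v_s)$, apply this construction with $v_1,\dots,v_s$ in turn. The result is the \emph{box system} $(X_V,\mu_V)$, with coordinates $x_\omega$, $\omega\in\{0,1\}^s$, and the function $f^V=\prod_\omega\Cj^{|\omega|}f(x_\omega)$, where $\Cj$ is complex conjugation. The empty list gives back $X$ and $f$. The map $f\mapsto f^V$ respects products, conjugation and the action, and it sends $a$-eigenfunctions to $a$-eigenfunctions.

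For $s\ge1$ the \emph{box seminorm} is defined by $\|f\|_V^{2^s}=\int f^V\dd\mu_V$. It is unchanged when $f$ is replaced by a translate $T^af$. By \eqref{eq:rel},
\begin{equation}\label{eq:rec}
\|f\|_{V,v}^{2^{s+1}}=\|I_vf^V\|_2^2=\lim_H\E_{h,h'\le H}\|T^{hv}f\cdot T^{h'v}\bar f\|_V^{2^s}.
\end{equation}
The first equality also holds for $s=0$. It shows that $\|f\|_{V,v}\le\|f\|_{V,rv}$ for $r\in\N$.

For $s\ge1$ the \emph{dual function} $\D_Vf$ is the bounded function such that, for all $g$,
\[
\langle g,\D_Vf\rangle=\int g(x_0)\prod_{\omega\ne0}\Cj^{|\omega|}f(x_\omega)\dd\mu_V .
\]
Thus $\langle f,\D_Vf\rangle=\|f\|_V^{2^s}$, $\D_vf=I_vf$, and $\D_V$ commutes with the action. Iterating \eqref{eq:rel} gives
\begin{equation}\label{eq:iter}
\langle g,\D_Vf\rangle=\lim_{H_s}\cdots\lim_{H_1}\E_{h\in[H_1]\times\dots\times[H_s]}\int K_h(g,f)\dd\mu,
\end{equation}
where $K_h(g,f)=g\prod_{\omega\ne0}\Cj^{|\omega|}T^{\sum_i\omega_ih_iv_i}f$.

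We need three facts. The first is due to Host \cite{H}, and the third is a version of the familiar description of second order dual functions. We include the proofs.

\begin{lem}\label{lem:box}
\begin{enumerate}
\item[\rm(a)] $\|f\|_V$ does not depend on the order of the list $V$.
\item[\rm(b)] If $V$ and $U$ are non-empty lists, $V$ has length $s$, and $|f|\le1$, then
\[
|\langle g,\D_{V,U}f\rangle|^{2^s}\le\langle g^V,\D_U(f^V)\rangle .
\]
\item[\rm(c)] Let $f$ be $c$-aperiodic. Then $\D_{c,c}f=\int_0^1\Psi(\cdot,t)\dd t$, where $\Psi$ is a $c$-aperiodic $c$-eigenfunction of the system $X\times[0,1]$, with trivial action on the second coordinate.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $H\in\N^s$ put
\[
N_H(f)=\E_{h^0,h^1\in[H_1]\times\dots\times[H_s]}\int\prod_\omega\Cj^{|\omega|}T^{\sum_ih_i^{\omega_i}v_i}f\dd\mu .
\]
Once the variables with $i\ge2$ are fixed, what remains has the form $\|\E_{h\le H_1}T^{hv_1}g\|_2^2$. This is at least $\|I_{v_1}g\|_2^2=\int g^{v_1}\dd\mu_{v_1}$, and tends to it as $H_1\to\infty$. Hence $\inf_{H_1}N_H(f)=N_{(H_2,\dots,H_s)}(f^{v_1})$, computed in $X_{v_1}$ for the list $(v_2,\dots,v_s)$. By induction $\|f\|_V^{2^s}=\inf_HN_H(f)$, which does not depend on the order.

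(b) By iteration it suffices to treat $V=(v)$. Apply \eqref{eq:iter} in $X_v$ to the list $U$. This expresses $\langle g,\D_{v,U}f\rangle$ and $\langle g^v,\D_U(f^v)\rangle$ as the iterated limits of
\[
\E_h\langle I_vK_h(g,f),I_vK_h(f,f)\rangle\qquad\text{and}\qquad \E_h\|I_vK_h(g,f)\|_2^2,
\]
respectively. Since $|K_h(f,f)|\le1$, the Cauchy--Schwarz inequality gives the claim.

(c) Put $\gamma_h=I_c(\bar f\,T^{hc}f)$. By \eqref{eq:iter}, $\D_{c,c}f$ is the weak limit of $\E_{h\le H}\overline{\gamma_h}\,T^{hc}f$. For almost every $x$ the sequence $\gamma_h(x)$ is positive definite. By Herglotz's theorem it is the Fourier transform of a measure of mass $\gamma_0(x)$ on $[0,1)$, which depends measurably and $T^c$-invariantly on $x$. Let $\theta(x,\cdot)$ be the quantile function of the normalized measure, with $\theta(x,\cdot)=0$ if $\gamma_0(x)=0$. Then $\theta$ is $T^c$-invariant and $\gamma_h=\gamma_0\int_0^1e(h\theta(\cdot,t))\dd t$.

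The mean ergodic theorem for the unitary operator $e(-\theta)T^c$ on $L^2(X\times[0,1])$ shows that
\[
\Psi=\lim_H\E_{h\le H}\,e(-h\theta)\,\gamma_0\,T^{hc}f
\]
exists and satisfies $T^c\Psi=e(\theta)\Psi$. It is bounded, and integrating in $t$ gives $\D_{c,c}f$. Each term of the average is $c$-aperiodic, because $e(-h\theta)\gamma_0$ is $T^c$-invariant. So $\Psi$ is $c$-aperiodic too.
\end{proof}

\section{A PET estimate with directions outside a hyperplane}\label{sec:PET}

This section supplies the initial seminorm estimate. Fix a subspace $W\subseteq\Q^\ell$ and a linear form $\lambda$ on $\Q^\ell$ with integer coefficients, and put
\[
\Omega=\{v\in W\cap\Z^\ell\mid\lambda(v)\ne0\}.
\]
For a polynomial map $P\in\Z[x_1,\dots,x_d]^\ell$, let $P^\circ$ be its homogeneous part of top degree. We call $P$ \emph{transverse} if it is non-constant, the coefficients of $P^\circ$ lie in $W$, and $\lambda(P^\circ)\ne0$. A tuple $(P_1,\dots,P_m)$ is \emph{nice} if $P_1$ has the largest degree and $P_1,P_1-P_2,\dots,P_1-P_m$ are transverse.

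\begin{prop}\label{prop:PET}
Let $(P_1,\dots,P_m)$ be nice. Let $q(n)$ be a polynomial in $n\in\Z^d$ of degree at most $t$ whose coefficients are measurable functions $X\to\T$. If
\[
\Lambda=\M_n\int f_0\,e(q(n))\prod_{j=1}^mT^{P_j(n)}f_j\dd\mu\ne0,
\]
then $\|f_1\|_V>0$ for some non-empty list $V$ of elements of $\Omega$.
\end{prop}

\begin{proof}
We may assume that all $|f_j|\le1$. Choose $b\in\Z^d$ with $P_1^\circ(b)\in\Omega$. Replace $n$ by $n+hb$, average over $h\le H$, and remove $f_0$ by the Cauchy--Schwarz inequality. This gives van der Corput's inequality
\begin{equation}\label{eq:vdc}
|\Lambda|^2\le\E_{h,h'\le H}\Lambda_{h-h'},
\end{equation}
where
\[
\Lambda_h=\M_n\int e\big(q(n+hb)-q(n)\big)\prod_{j=1}^mT^{P_j(n+hb)}f_j\cdot T^{P_j(n)}\bar f_j\dd\mu .
\]
The new phase has degree at most $t-1$, and it vanishes if $t=0$.

\step{Case 1: $\deg P_1=1$.}
After translating the functions, we may assume that all $P_j(0)=0$. We show by induction on $m+t$ that $|\Lambda|\le\|f_1\|_V$ for a non-empty list $V$ in $\Omega$ that depends only on the tuple and on $t$.

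Put $v=P_1(b)$. In $\Lambda_h$, the map $P_j$ acts on the single function $T^{hP_j(b)}f_j\cdot\bar f_j$. If $t\ge1$, the induction hypothesis applies to $\Lambda_h$ directly. If $t=0$ and $m\ge2$, it applies after composing the integrand with $T^{-P_m(n)}$, which leaves the nice tuple $(P_j-P_m)_{j<m}$. If $t=0$ and $m=1$, then $|\Lambda_h|=|\int T^{hv}f_1\cdot\bar f_1\dd\mu|\le\|T^{hv}f_1\cdot\bar f_1\|_v$. In each case
\[
|\Lambda_h|\le\|T^{hv}f_1\cdot\bar f_1\|_{V'}
\]
for a non-empty list $V'$ in $\Omega$ that is independent of $h$. Now \eqref{eq:vdc}, H\"older's inequality and \eqref{eq:rec} give $|\Lambda|\le\|f_1\|_{V',v}$.

\step{Case 2: $D=\deg P_1\ge2$.}
The \emph{weight} of a tuple is the sequence $(w_1,w_2,\dots)$, where $w_k$ is the number of distinct top parts of degree $k$ among its members. Comparing weights at the largest index where they differ gives a well-ordering. We induct on the weight and then on $t$. Factors with constant $P_j$ can be absorbed into $f_0$, so we assume there are none.

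Put $Q(n)=P_1(n+hb)$. We claim that for all but finitely many $h$, every $Q-P_j$ with $j\in[m]$ is transverse. If $P_j^\circ\ne P_1^\circ$, then $Q-P_j$ has degree $D$ and the same top part as $P_1-P_j$. If $P_j^\circ=P_1^\circ$, then $Q-P_j$ has degree at most $D-1$, and its part of degree $D-1$ is
\[
h\,\partial_bP_1^\circ+B_j,\qquad\text{where }B_j=0\text{ or }B_j=(P_1-P_j)^\circ .
\]
This has coefficients in $W$. Also $\lambda(\partial_bP_1^\circ)\neq0$, since its value at $b$ is $D\lambda(P_1^\circ(b))$. So, with at most one exceptional $h$, the map $Q-P_j$ is transverse of degree exactly $D-1$.

By \eqref{eq:vdc}, $\Lambda_h\ne0$ for infinitely many $h$. Fix one that is not exceptional. The $2m$ maps in $\Lambda_h$ form a nice tuple of the same weight as before, whose first member $Q$ acts on $f_1$. If $t\ge1$, we are done by induction.

If $t=0$, choose $P_i$ of least degree, and subject to this with $P_i^\circ\ne P_1^\circ$ if possible. Compose the integrand of $\Lambda_h$ with $T^{-P_i(n)}$. Then $\bar f_i$ takes the role of $f_0$, and $P_i$ is subtracted from the other $2m-1$ maps. This lowers $w_{\deg P_i}$ by one and leaves the higher $w_k$ unchanged.

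It remains to check that the new tuple is nice. Its first member $Q-P_i$ is transverse, and its differences with the other members have not changed. If $P_i^\circ\neq P_1^\circ$, then $Q-P_i$ has degree $D$. Otherwise all the $P_j^\circ$ coincide, so all new maps have degree at most $D-1=\deg(Q-P_i)$. In both cases $Q-P_i$ has the largest degree. The induction hypothesis, or Case 1, completes the proof.
\end{proof}

\section{The proof of Theorem \ref{thm:FK}}\label{sec:FK}

We prove a statement that is better suited to induction. A \emph{scheme} consists of polynomials $p_1,\dots,p_\ell\in\Z[x_1,\dots,x_d]$ with $1,p_1,\dots,p_\ell$ linearly independent, vectors $a_1,\dots,a_\ell\in\Z^\ell$, and a set $S\subseteq[\ell]$. An \emph{input} for it consists of a system, a mean, and functions $f_0,\dots,f_\ell$ such that $f_j$ is an $a_j$-eigenfunction for every $j\in[\ell]\setminus S$. Put
\[
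\Lambda=\M_n\int f_0\prod_{j=1}^\ell T^{p_j(n)a_j}f_j\dd\mu .
\]
The scheme is \emph{good} if $\Lambda=0$ for every input in which some $f_j$, $j\ge1$, is $a_j$-aperiodic. Otherwise it is \emph{bad}. Theorem \ref{thm:FK} is the case of the next result in which $S=[\ell]$ and the $a_j$ are the standard basis vectors.

\begin{prop}
Every scheme is good.
\end{prop}

\begin{proof}
If $S=\emptyset$, the integrand is $f_0\cdots f_\ell\,e(\sum_jp_j(n)\phi_j)$, and the aperiodic function has an irrational $\phi_j$ almost everywhere on its support. Replace $n$ by $n+h$ and average over $h\in[H]^d$. Then \eqref{eq:weyl} and dominated convergence give $\Lambda=0$.

Now suppose that bad schemes exist.

\step{Step 1: Choosing a minimal bad scheme.}
Consider only the bad schemes for which $|S|$ is least. They have $S\ne\emptyset$. They also have $a_j\ne0$ for $j\in S$, since every function is a $0$-eigenfunction. Write $P_j=p_ja_j$, and let $J$ be the set of $j\in S$ for which $\deg p_j$ is largest. Say that a scheme is \emph{adapted} to a pair $(W,\lambda)$ as in Section \ref{sec:PET} if
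\begin{itemize}
\item[-] $W$ contains $a_j$ for all $j\in J$, and $\lambda$ is not identically zero on $W$;
\item[-] $P_i-P_j$ is transverse whenever $i\in J$, $\lambda(a_i)\ne0$ and $j\in S\setminus\{i\}$.
\end{itemize}
Each scheme under consideration is adapted to some pair $(W_0,\lambda_0)$, where $W_0=\operatorname{span}\{a_j\mid j\in J\}$. Indeed, for $i\in J$ and $j\in S\setminus\{i\}$, the map $P_i-P_j$ is non-constant by linear independence, and its top part has coefficients in $W_0$. So we only need $\lambda_0$ to be non-zero at finitely many given non-zero vectors.

Choose such a bad scheme and a pair $(W,\lambda)$ to which it is adapted, minimizing first $\dim W$ and then the number of $i\in J$ with $\lambda(a_i)\ne0$. This number is positive, since otherwise $W_0\subseteq W\cap\ker\lambda$ would have smaller dimension than $W$. Fix $k\in J$ with $\lambda(a_k)\ne0$. For any input, let $\Lambda(f)$ denote the value of $\Lambda$ when $f_k$ is replaced by $f$.

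\step{Step 2: Two kinds of dual functions contribute nothing.}
Call a list $U$ \emph{short} if $U=(v)$ with $v\in\Omega$, or $U=(Ma_k,Ma_k)$ with $M\in\N$. We claim that, for every input,
\begin{equation}\label{eq:short}
\Lambda(\D_UG)=0\quad\text{whenever $U$ is short and $G$ is $a_k$-aperiodic.}
\end{equation}
If $U=(v)$, we may assume that $\lambda(v)>0$, and we put $M=\lambda(v)$. In both cases, split $\Z^d$ into the cosets $M\Z^d+\rho$. For each of them define
\[
p_k'(n)=\frac{p_k(Mn+\rho)-p_k(\rho)}{M},\qquad p_j'(n)=p_j(Mn+\rho)\quad(j\ne k).
\]
These polynomials have integer coefficients and the same degrees as before, and $1,p_1',\dots,p_\ell'$ are linearly independent. The normalized restriction of $\M$ to the coset is a mean $\M'$ in the variable $n$. With $G'=T^{p_k(\rho)a_k}G$, which is again $a_k$-aperiodic, it therefore suffices to show that
\begin{equation}\label{eq:coset}
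\M'_n\int f_0\cdot T^{p_k'(n)Ma_k}(\D_UG')\prod_{j\ne k}T^{p_j'(n)a_j}f_j\dd\mu=0 .
\end{equation}

Suppose that $U=(Ma_k,Ma_k)$. By Lemma \ref{lem:box}(c) we may pass to $X\times[0,1]$ and replace $\D_UG'$ by an $Ma_k$-aperiodic $Ma_k$-eigenfunction. This is an input for a scheme with the smaller set $S\setminus\{k\}$. That scheme is good, so \eqref{eq:coset} holds.

Suppose that $U=(v)$. Then $f=\D_UG'=I_vG'$ is $T^v$-invariant and $a_k$-aperiodic. Put
\[
a_k'=Ma_k-\lambda(a_k)v\in W\cap\ker\lambda .
\]
We have $T^{ma_k'}f=T^{mMa_k}f$ for all $m\in\Z$. So $f$ is $a_k'$-aperiodic, and we may replace $Ma_k$ by $a_k'$ in \eqref{eq:coset}. The resulting scheme has the same sets $S$ and $J$, and it is still adapted to $(W,\lambda)$. To see this, denote its maps by $P_j'$ and take $i\in J\setminus\{k\}$ with $\lambda(a_i)\ne0$. For $j\in S\setminus\{i,k\}$, the map $P_i'-P_j'$ is $(P_i-P_j)(Mn+\rho)$, which is transverse. The map $P_i'-P_k'$ has coefficients in $W$ and degree at most $\deg p_i$, and $\lambda(P_i'-P_k')=\lambda(a_i)p_i'$. So it is transverse too.

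The new scheme has one vector fewer outside $\ker\lambda$ among those indexed by $J$. By minimality it is good, and \eqref{eq:coset} follows.

\step{Step 3: Shortening the seminorm.}
Fix an input with all $|f_j|\le1$. We have $\Lambda(f)=\M_n\langle f,g_n\rangle$, where
\[
g_n=T^{-p_k(n)a_k}\Big(\bar f_0\prod_{j\ne k}T^{p_j(n)a_j}\bar f_j\Big).
\]
Since $|\Lambda(f)|\le\|f\|_1$, there is a function $F$ with $|F|\le1$ and $\Lambda(f)=\langle f,F\rangle$ for all $f$. Put $G=\frac12(F-\Pi_{a_k}F)$. Then $|G|\le1$, $G$ is $a_k$-aperiodic, and $G$ lies in the closed linear span of the translates of $F$. We will show that $G=0$.

\medskip
\noindent\textbf{Claim.} \textit{Let $U$ be short and let $V$ be any list, possibly empty. If $\|G\|_{V,U}>0$, then $\|G\|_{V,ra_k}>0$ for some $r\in\N$.}
\medskip

Indeed, $\langle G,\D_{V,U}G\rangle\neq0$, so some translate of $F$ is not orthogonal to $\D_{V,U}G$. Hence, for some translate $G_1$ of $G$,
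\[
\M_n\langle g_n,\D_{V,U}G_1\rangle=\langle F,\D_{V,U}G_1\rangle\ne0 .
\]
By Lemma \ref{lem:box}(b) and H\"older's inequality (or trivially, if $V$ is empty),
\[
\M_n\langle g_n^V,\D_U(G_1^V)\rangle\ne0 .
\]
The complex conjugate of the left side is $\Lambda(\D_U(G_1^V))$ for the input formed by the system $X_V$ and the functions $f_j^V$. By \eqref{eq:short}, the function $G_1^V$ is not $a_k$-aperiodic. So $I_{ra_k}G_1^V\ne0$ for some $r$. By \eqref{eq:rec}, this means that $\|G\|_{V,ra_k}=\|G_1\|_{V,ra_k}>0$, which proves the Claim.

Suppose now that $G\ne0$. Then $\Lambda(G)=2\|G\|_2^2\ne0$. The tuple $(P_j)_{j\in S}$, with $P_k$ listed first, is nice. The factors of $\Lambda$ with $j\in[\ell]\setminus S$ equal $f_j\,e(p_j(n)\phi_j)$. So Proposition \ref{prop:PET} gives $\|G\|_V>0$ for a non-empty list $V$ in $\Omega$.

By Lemma \ref{lem:box}(a) we may reorder this list at will. The Claim with $U=(v)$ replaces its entries, one at a time, by positive multiples of $a_k$. As long as two entries $r_1a_k$ and $r_2a_k$ remain, we replace both by $r_1r_2a_k$, which does not decrease the seminorm, and apply the Claim to this pair. Each such move shortens the list. We end with $\|I_{ra_k}G\|_2=\|G\|_{ra_k}>0$, although $G$ is $a_k$-aperiodic. This contradiction shows that $G=0$.

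\step{Step 4: Conclusion.}
We now know that $F=\Pi_{a_k}F$. If $f_k$ is $a_k$-aperiodic, then $\Lambda=\langle f_k,F\rangle=0$.

Suppose instead that $f_j$ is $a_j$-aperiodic for some $j\in[\ell]\setminus\{k\}$. The scheme with $S\setminus\{k\}$ in place of $S$ is good, so $\Lambda(f)=0$ for every $a_k$-eigenfunction $f$. Being fixed by $T^{ra_k}$, the function $I_{ra_k}F$ is a sum of $r$ such eigenfunctions. Hence $\|I_{ra_k}F\|_2^2=\Lambda(I_{ra_k}F)=0$ for all $r$. It follows that $F=0$, and again $\Lambda=0$.

Thus the chosen scheme is good, which is a contradiction.
\end{proof}

\section{The proof of the implication (i)$\implies$(ii$'$) in Theorem \ref{thm:main}}\label{sec:forward}

Assume (i) throughout this section. Then $1,p_1,\dots,p_\ell$ are linearly independent. Indeed, if an integer combination of the $p_j$ is constant, joint intersectivity makes that constant divisible by every $M$, so it is zero.

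\subsection{A Diophantine result}

The next lemma is proved in \cite[Section 3]{BZ} with the help of \cite{BL2}. In our proof, the first step is the positivity argument used for van der Corput sets \cite{KM}. The second is a finitary form of the usual argument for the VIP-systems of \cite{BFM} in a compact group. It relies on the \emph{finite unions theorem} \cite[Section 3.4]{GRS}: given $c$ and $K$, there is an $r$ such that every $c$-colouring of the subsets of $[r]$ admits disjoint non-empty sets $\beta_0,\dots,\beta_K$ whose non-empty unions all have the same colour.

For $y\in\T^m$, let $\|y\|$ be the largest distance from a coordinate of $y$ to $0$.

\begin{lem}\label{lem:dio}
Let $\alpha_1,\dots,\alpha_t\in\R$ and $0<\delta<1/4$. Put $m=\ell t$ and $\Theta(n)=(p_j(n)\alpha_s)_{j,s}\in\T^m$. For some $u\in\Z^d$, the set $\{n\mid\|\Theta(u+n)\|<2\delta\}$ is {\rm VIP$_0^*$}. If all $p_j(0)=0$, one can take $u=0$.
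\end{lem}

\begin{proof}
\step{Finding $u$ with $\|\Theta(u)\|<\delta$.}
If all $p_j(0)=0$, take $u=0$. In general, the trigonometric polynomial $\kappa(y)=\prod_{i=1}^m\cos^{2N}(\pi y_i)$ has non-negative coefficients. For large $N$ it satisfies
\[
\int\kappa\ge(2N+1)^{-m}>\cos^{2N}(\pi\delta)\ge\sup_{\|y\|\ge\delta}\kappa(y).
\]
Each character occurring in $\kappa$ takes at $\Theta(n)$ a value of the form $e(\sum_j\theta_jp_j(n))$. Let $M$ be a common denominator of all the rational $\theta_j$ that arise, and let $\rho$ be a common zero of the $p_j$ modulo $M$. Along $M\Z^d+\rho$, each of these sequences is identically $1$ if its $\theta_j$ are all rational, and otherwise has mean zero by \eqref{eq:weyl}. Hence $\M_n\kappa(\Theta(Mn+\rho))\ge\int\kappa$, and $\|\Theta(u)\|<\delta$ for some $u\in M\Z^d+\rho$.

\step{The VIP$_0^*$ property.}
Given $k$, put $K=k\max_j\deg p_j$. Partition $\T^m$ into $c$ cells of diameter less than $2^{-K-1}\delta$, and take $r$ from the finite unions theorem. Let $\varphi$ be a map on the subsets of $[r]$ of degree at most $k$, with $\varphi(\emptyset)=0$.

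By M\"obius inversion, $\varphi(\beta)=\sum_{\gamma\subseteq\beta}c_\gamma$, where $c_\gamma=\big(\prod_{i\in\gamma}\Delta_{\{i\}}\big)\varphi(\emptyset)$ vanishes for $|\gamma|>k$. Therefore $\psi(\beta)=\Theta(u+\varphi(\beta))-\Theta(u)$ is a polynomial of degree at most $K$ in the indicators $1_\beta(i)$, $i\in[r]$, and $\psi(\emptyset)=0$.

Choose disjoint non-empty $\beta_0,\dots,\beta_K$ such that $\psi$ sends all the unions $\beta_I=\bigcup_{i\in I}\beta_i$, $I\ne\emptyset$, into one cell. Each monomial of $\psi$ involves no variable from at least one $\beta_i$. So $\sum_I(-1)^{|I|}\psi(\beta_I)=0$, where $I$ runs over all subsets of $\{0,\dots,K\}$. Since $\psi(\emptyset)=0$, this can be written as
\[
\psi(\beta_0)=\sum_{I\ne\emptyset}(-1)^{|I|}\big(\psi(\beta_I)-\psi(\beta_0)\big).
\]
Hence $\|\psi(\beta_0)\|<\delta$, and so $\|\Theta(u+\varphi(\beta_0))\|<2\delta$.
\end{proof}

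\subsection{Large returns}

\begin{proof}[Proof of {\rm(i)}$\implies${\rm(ii$'$)}]
Passing to the factor $\{0,1\}^{\Z^\ell}$ generated by $A$, we may assume that the space is standard. Let $g_j$ be the conditional expectation of $1_A$ on the Kronecker factor of $T_j$. Then $0\le g_j\le1$, and $g_j$ is an $L^2$-limit of finite sums of eigenfunctions of $T_j$ with constant eigenvalues. The function $f_j=1_A-g_j$ has a continuous spectral measure for $T_j$.

By Wiener's lemma, $f_j\otimes\bar f_j$ is orthogonal in $L^2(\mu\otimes\mu)$ to the functions fixed by a positive power of $T_j\times T_j$. The difference
\[
\mu(A\cap T_1^{-p_1(n)}A\cap\dots\cap T_\ell^{-p_\ell(n)}A)-\int_A\prod_jT_j^{p_j(n)}g_j\dd\mu
\]
telescopes into $\ell$ correlation sequences $C_j(n)$, where $C_j$ has $f_j$ in position $j$. Theorem \ref{thm:FK}, applied to the product system, gives $\M_n|C_j(n)|^2=0$ for every mean. Let $Z$ be the set of $n$ for which the difference has absolute value at least $\epsilon/2$. Then $\M(1_Z)=0$ for every mean. Limits of box averages along an ultrafilter are means, so $d^*(Z)=0$.

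Next we recall Chu's inequality \cite[Lemma 1.6]{Chu}. We have $g_j>0$ almost everywhere on $A$, and $\int_Ag_j^{-1}\dd\mu=\mu(g_j>0)\le1$. So H\"older's inequality gives
\[
\mu(A)^{\ell+1}\le\int_A\prod_jg_j\dd\mu\cdot\prod_j\int_Ag_j^{-1}\dd\mu\le\int_A\prod_jg_j\dd\mu .
\]
It follows that $R_\epsilon(A)\cup Z$ contains
\[
B=\Big\{n\;\Big|\;\sum_j\|T_j^{p_j(n)}g_j-g_j\|_2<\epsilon/2\Big\}.
\]
Approximating each $g_j$ by a finite sum of eigenfunctions, we find $\alpha_1,\dots,\alpha_t$ and $\delta$ such that $B\supseteq\{n\mid\|\Theta(n)\|<2\delta\}$. By Lemma \ref{lem:dio}, the set $(R_\epsilon(A)-u)\cup(Z-u)$ is VIP$_0^*$ for some $u$, with $u=0$ if all $p_j(0)=0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}\label{sec:end}

One example is still needed. It uses the skew product of \cite{BHK,BZ} together with Behrend's convexity argument \cite{Be}, which we apply to a shell in a torus as Green and Wolf do in \cite{GW}.

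\begin{prop}\label{prop:ex}
Suppose that $\sum_jb_jp_j=0$, where the $b_j$ are integers and $b_i\ne0$. Then $p_i$ vanishes on some set of the form \eqref{eq:R}.
\end{prop}

\begin{proof}
Put $N=2\ell+4$. On $X=\T^N\times\T^N$ with Haar measure, the maps $T_j(x,y)=(x,y+b_jx)$ commute and preserve the measure. For $\rho=1/(8\ell)$ and $0<\delta\le\rho^2$, consider the Euclidean shell
\[
Y=\{y\in\R^N\mid\rho^2\le|y|^2\le\rho^2+\delta\}.
\]
It embeds in $\T^N$. The set $A=\T^N\times Y$ has $\mu(A)\ge c\delta$, where $c>0$ depends only on $\ell$.

Let $(x,y)\in A\cap\bigcap_jT_j^{-p_j(n)}A$, with $y\in Y$. Let $y+z_j\in Y$ represent $y+b_jp_j(n)x$. Then $\sum_jz_j\in\Z^N$ and $|\sum_jz_j|<1/2$, so $\sum_jz_j=0$. Consequently
\[
\sum_j|z_j|^2=\sum_j\big(|y+z_j|^2-|y|^2\big)\le\ell\delta .
\]
In particular, $b_ip_i(n)x$ lies within $\sqrt{\ell\delta}$ of $0$. If $p_i(n)\ne0$, multiplication by $b_ip_i(n)$ preserves Haar measure on $\T^N$. The intersection then has measure at most $(2\sqrt{\ell\delta})^N=(4\ell\delta)^{\ell+2}$. For small $\delta$ this is less than $\epsilon=\frac12\mu(A)^{\ell+1}$, and so $n\notin R_\epsilon(A)$.
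\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\implies$(ii$'$): This was shown in Section \ref{sec:forward}.

(ii$'$)$\implies$(ii): The map $\beta\mapsto\sum_{i\in\beta}n_i$ has degree at most $1$, so VIP$_0^*$ sets are IP$_0^*$.

(ii)$\implies$(iii) and (iv): A set $E$ with $d^*(E)=0$ is not IP$_0^*$. Indeed, we can choose distinct $n_1,n_2,\dots$ successively with all non-empty subsums outside $E$, because each choice has to avoid only a finite set and finitely many translates of $E$. Hence (ii) gives $d^*(R_\epsilon(A))>0$. So $R_\epsilon(A)$ is infinite, and it is not contained in the zero set of a non-zero polynomial, since such a set has upper Banach density zero.

(iv)$\implies$(iii) for $d=1$: The polynomial $p_j$ has at most $\deg p_j$ roots.

(iii)$\implies$(i): If the $p_j$ are linearly dependent, then (iii) fails by Proposition \ref{prop:ex}. If they have no common zero modulo $M$, let every $T_j$ be the map $x\mapsto x+1$ on $\Z/M\Z$, and let $A=\{0\}$. Then $R_\epsilon(A)=\emptyset$ for $\epsilon<M^{-\ell-1}$, and (iii) fails again.
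\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. USA 32 (1946), 331--332.

\bibitem{B} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem{BFM} V. Bergelson, H. Furstenberg and R. McCutcheon, \emph{IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems 16 (1996), 963--974.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and nilsequences}, Invent. Math. 160 (2005), 261--303.

\bibitem{BL1} V. Bergelson and A. Leibman, \emph{Sets of large values of correlation functions for polynomial cubic configurations}, Ergodic Theory Dynam. Systems 38 (2018), 499--522.

\bibitem{BL2} V. Bergelson and A. Leibman, \emph{IP$_r^*$-recurrence and nilsystems}, Adv. Math. 339 (2018), 642--656.

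\bibitem{BZ} V. Bergelson and R. Zelada, \emph{Sets of large values of polynomial multi-correlation functions}, arXiv:2605.23050.

\bibitem{Chu} Q. Chu, \emph{Multiple recurrence for two commuting transformations}, Ergodic Theory Dynam. Systems 31 (2011), 771--792.

\bibitem{CFH} Q. Chu, N. Frantzikinakis and B. Host, \emph{Ergodic averages of commuting transformations with distinct degree polynomial iterates}, Proc. Lond. Math. Soc. 102 (2011), 801--842.

\bibitem{DFKS} S. Donoso, A. Ferr\'e Moragues, A. Koutsogiannis and W. Sun, \emph{Decomposition of multicorrelation sequences and joint ergodicity}, Ergodic Theory Dynam. Systems 44 (2024), 432--480.

\bibitem{F} N. Frantzikinakis, \emph{Joint ergodicity of sequences}, Adv. Math. 417 (2023), 108918.

\bibitem{FKr} N. Frantzikinakis and B. Kra, \emph{Ergodic averages for independent polynomials and applications}, J. London Math. Soc. 74 (2006), 131--142.

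\bibitem{FKu} N. Frantzikinakis and B. Kuca, \emph{Joint ergodicity for commuting transformations and applications to polynomial sequences}, Invent. Math. 239 (2025), 621--706.

\bibitem{GRS} R. Graham, B. Rothschild and J. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{GW} B. Green and J. Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, in Additive Number Theory, Springer, 2010, 141--144.

\bibitem{HS} D. He and X. Shao, \emph{On the multidimensional polynomial Szemer\'edi theorem}, arXiv:2611.17136.

\bibitem{H} B. Host, \emph{Ergodic seminorms for commuting transformations and applications}, Studia Math. 195 (2009), 31--49.

\bibitem{KM} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

\bibitem{Kh} A. Khintchine, \emph{Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''}, Compositio Math. 1 (1935), 177--179.

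\bibitem{KKS} A. Koutsogiannis, B. Kuca and W. Sun, \emph{Structure of 2-step nilpotent ergodic averages for distinct-degree polynomials}, arXiv:2607.29368.

\bibitem{KKL} N. Kravitz, B. Kuca and J. Leng, \emph{Corners with polynomial side length}, arXiv:2407.08637.

\bibitem{Ma} F. Manners, \emph{True complexity and iterated Cauchy--Schwarz}, arXiv:2109.05731.

\bibitem{P} S. Peluse, \emph{On the polynomial Szemer\'edi theorem in finite fields}, Duke Math. J. 168 (2019), 749--774.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024), 865--903.

\bibitem{TZ} T. Tao and T. Ziegler, \emph{Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors}, Discrete Anal. (2016), Paper No. 13.

\bibitem{W} H. Weyl, \emph{\"Uber die Gleichverteilung von Zahlen mod. Eins}, Math. Ann. 77 (1916), 313--352.

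\end{thebibliography}
\end{document}
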